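\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\eps{\varepsilon}
\def\P{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}

\title{\textsf{A Short Proof of the Pointwise Estimates\\ for Marginals of Convex Bodies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eldan and Klartag that a typical marginal
of dimension $n^c$ of an isotropic, log-concave measure on $\R^n$ has a density
within a factor $1+O(n^{-c})$ of the gaussian density, on a ball of radius $n^c$.
The proof tests the marginal against a high power $h^p$ of a Lipschitz bump. After
taking a $p$-th root, both the concentration step and the comparison with the
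gaussian reduce to the triangle inequality in $L^p$. As in the original proof, we
use a thin-shell estimate. An appendix shows that the same device also yields
such an estimate, so that only classical inequalities need to be quoted.
\end{abstract}

\section{Introduction}

Let $X$ be uniformly distributed in a convex body in $\R^n$. Klartag's central
limit theorem \cite{K1,K2} provides subspaces $E$, of dimension a power of $n$,
for which the orthogonal projection $Proj_E(X)$ is close to a gaussian vector in
total variation. Eldan and Klartag \cite{EK} proved more: the \emph{ratio} of the
two densities is close to one, even at points where both are exponentially small.
This note gives a simpler proof of their theorem.

\medskip
Let us fix the terminology. A function $f:\R^n\to[0,\infty)$ is log-concave if
$\log f$ is concave, the value $-\infty$ being allowed. A random vector is
isotropic if it has mean zero and identity covariance. The Euclidean norm is
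$|\cdot|$, and $B(x,r)$ is the open ball with center $x$ and radius $r$. By
$\mu_{n,\ell}$ we mean the rotation-invariant probability measure on the
grassmannian $G_{n,\ell}$ of $\ell$-dimensional subspaces of $\R^n$. In an
$\ell$-dimensional Euclidean space we put $\gamma(x)=(2\pi)^{-\ell/2}e^{-|x|^2/2}$.
Positive universal constants are denoted by $c,C,C'$, and need not be the same at
each occurrence.

\begin{thm}[Eldan and Klartag]\label{thm_main}
There are universal constants $C,c_1,c_2,c_3,c_4>0$ with the following property.
Let $X$ be an isotropic random vector in $\R^n$ with a log-concave density $f$,
and let $1\le\ell\le n^{c_1}$ be an integer. For $E\in G_{n,\ell}$ let
$f_E(x)=\int_{x+E^\perp}f$ be the density of $Proj_E(X)$. Then there is a set
$\cE\subseteq G_{n,\ell}$ with $\mu_{n,\ell}(\cE)\ge 1-C\exp(-n^{c_2})$ such that
$$
\left|\frac{f_E(x)}{\gamma(x)}-1\right|\le \frac{C}{n^{c_3}}
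\qquad\text{for all } E\in\cE \text{ and all } x\in E \text{ with } |x|\le n^{c_4}.
$$
\end{thm}

We obtain $c_1=c_3=1/75$, $c_2=5/6$ and $c_4=1/150$. The proof in \cite{EK}, which
quotes the same thin-shell estimate, gives $c_1=c_3=1/100$, $c_4=1/700$ and an
exceptional set of measure at most $C\exp(-cn^{1/10})$.

The central limit problem for convex bodies was posed in \cite{ABP,BV}. The case
$\ell=1$ of Theorem \ref{thm_main} is in \cite{K2}, and rests on the work of Sodin
\cite{Sod}. Fresen \cite{Fr} simplified the proof of the one-dimensional central
limit theorem, with logarithmic rates. Klartag \cite{K3} recently found the optimal
one-dimensional rate, using the solution of the thin-shell conjecture \cite{KL}.
The results of \cite{Fr,K3} concern additive errors, and do not give
Theorem \ref{thm_main}.

\medskip
Here is the idea of the proof. Concentration of measure controls additive errors,
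while we need relative errors for quantities of size $\exp(-n^c)$. In \cite{K2,EK}
this is handled by showing that the logarithm of a smoothed marginal density is a
Lipschitz function of the subspace, which takes several pages of gradient
estimates. We take a $p$-th root instead of a logarithm. For a Lipschitz bump $h$,
the $L^p$-norm of $h(Proj_E(X))$ is a Lipschitz function of the rotation defining
$E$, by Minkowski's inequality. The same inequality compares its typical value with
the gaussian one. When $p$ is a suitable power of $n$, this norm is comparable to
$\max h$, so a small additive error is a small relative error, and it remains small
when raised to the power $p$. This is done in Section \ref{sec2}. Since $h$ has
small support, every small ball then contains points where the marginal density is
at least, and at most, roughly the gaussian one. In Section \ref{sec3} we see in a
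few lines that this pins down a log-concave function. No gradient estimate, formula
for spherical marginals, or a priori bound on densities is needed.

The outline (average locally, apply concentration on $SO(n)$ over a net, use the
thin shell, remove the average) is that of \cite{K2,EK}, and descends from Milman's
proof of Dvoretzky's theorem. The tangent ball in Lemma \ref{lem_convex} is borrowed
from \cite[Lemma 8]{EK}. Concentration for the expectation of a Lipschitz test
function, which is the case $p=1$, is used by Meckes \cite{Me}. High $L^p$-norms of
linear functionals are treated as Lipschitz functions on the sphere in
\cite{Pa,FGP}. What we add is the use of $L^p$-norms of localized bumps.

\section{Local averages of marginals are Gaussian}\label{sec2}

From now on $X$ is as in Theorem \ref{thm_main}, and $n$ is large. For a random
variable or vector $\xi$ write $\|\xi\|_p=(\EE|\xi|^p)^{1/p}$. Let $U$ be a
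Haar-distributed element of $SO(n)$, independent of $X$. We use four classical facts.

\begin{itemize}
\item Marginals and convolutions of integrable log-concave functions are
log-concave (Pr\'ekopa \cite{Pr}).

\item Borell's lemma \cite[Appendix III]{MS}: for any matrix $A$ with $n$ columns
and any $p\ge2$,
\begin{equation}\label{borell}
\|AX\|_p\le Cp\,\|AX\|_2=Cp\,\|A\|_{HS},
\end{equation}
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

\item The Gromov--Milman inequality \cite{GM}, \cite[Section 6]{MS}: if
$F:SO(n)\to\R$ is $L$-Lipschitz for $\|\cdot\|_{HS}$, then
$\P\{|F(U)-\EE F(U)|\ge t\}\le C\exp(-cnt^2/L^2)$ for $t>0$. By integration,
\begin{equation}\label{gm}
\|F(U)-\EE F(U)\|_q\le CL\sqrt{q/n}\qquad(q\ge2).
\end{equation}

\item Gaussian concentration: a standard gaussian vector $Z$ in $\R^d$ satisfies
\begin{equation}\label{gauss}
\big\|\,|Z|-\sqrt d\,\big\|_p\le C\sqrt p\qquad(p\ge2).
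\end{equation}
\end{itemize}

Let $Q:\R^n\to\R^\ell$ be the projection onto the first $\ell$ coordinates. For a
fixed $u\in SO(n)$ put $X_u=QuX$, and denote its log-concave density by $f_u$. Put
$Y=QUX$, so that the law of $Y$ is the average of the laws of the $X_u$. Let
$\Gamma$ be a standard gaussian vector in $\R^\ell$. The next two lemmas compare
$X_u$ with $Y$, and $Y$ with $\Gamma$.

\begin{lem}\label{lem_conc}
Let $h:\R^\ell\to[0,\infty)$ be $1$-Lipschitz and let $2\le p\le q$. Define
$F(u)=\|h(X_u)\|_p$ for $u\in SO(n)$. Then
$$
\big\|\,F(U)-\|h(Y)\|_p\,\big\|_q\le Cp\sqrt{q/n}.
$$
\end{lem}

\textbf{Proof:} By Minkowski's inequality and (\ref{borell}),
$$
|F(u)-F(v)|\le\|Q(u-v)X\|_p\le Cp\,\|u-v\|_{HS}.
$$
Hence $\|F(U)-M\|_q\le Cp\sqrt{q/n}$ by (\ref{gm}), where $M=\EE F(U)\ge0$. By
Fubini's theorem $\|h(Y)\|_p=\|F(U)\|_p$, and this number differs from $M$ by at
most $\|F(U)-M\|_p\le\|F(U)-M\|_q$. \hfill$\square$

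\begin{lem}\label{lem_mean}
Let $h:\R^\ell\to[0,\infty)$ be $1$-Lipschitz and let $p\ge\max\{\ell,2\}$. Then
$$
\big|\,\|h(Y)\|_p-\|h(\Gamma)\|_p\,\big|
\le C\sqrt p\,\left\|\frac{|X|}{\sqrt n}-1\right\|_p+\frac{Cp}{\sqrt n}.
$$
\end{lem}

\textbf{Proof:} Let $\theta$ be uniform on the unit sphere of $\R^n$ and let $Z$ be
standard gaussian in $\R^n$, with $X,Z,\theta$ independent. Then $Y$ has the law of
$|X|\,Q\theta$ and $\Gamma$ has the law of $|Z|\,Q\theta$. By Minkowski's inequality
and independence, the left-hand side is at most
$\big\|\,|X|-|Z|\,\big\|_p\,\|Q\theta\|_p$. It remains to note that, by (\ref{gauss}),
$$
\big\|\,|X|-|Z|\,\big\|_p\le\big\|\,|X|-\sqrt n\,\big\|_p+C\sqrt p,
\qquad
\|Q\theta\|_p=\frac{\|\Gamma\|_p}{\|Z\|_p}\le\frac{\sqrt\ell+C\sqrt p}{\sqrt n}
\le C'\sqrt{\frac pn}.
$$
\hfill$\square$

\medskip
We now choose the parameters. Take $\kappa=1/150$ (any smaller positive constant
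would also do), and set
$$
R=n^\kappa,\qquad p=R^3,\qquad r=R^{-3},\qquad \eps=R^{-2}.
$$
The thin-shell estimate of \cite[Theorem 1.3]{K2} says that
$\big||X|/\sqrt n-1\big|\le n^{-1/15}$ outside an event of probability at most
$C\exp(-cn^{1/15})$. On that event we use the Cauchy--Schwarz inequality and the
bound $\|X\|_{2p}\le Cp\sqrt n$ from (\ref{borell}). Since $p\le n^{1/50}$, we get
\begin{equation}\label{shell}
\left\|\frac{|X|}{\sqrt n}-1\right\|_p
\le n^{-1/15}+Cp\exp\left(-\frac{cn^{1/15}}{2p}\right)\le C'R^{-10}.
\end{equation}
This is our only use of \cite{K2}. The appendix proves the bound $C'R^{-10}$ without
it, for $\kappa=1/400$.

For $z\in\R^\ell$ consider the $1$-Lipschitz bump
$$
h_z(y)=\max\{r-|y-z|,\,0\},
$$
which is positive exactly on $B(z,r)$. Let $\cN$ be a maximal $r$-separated subset
of $B(0,2R)\subset\R^\ell$. Every point of $B(0,2R)$ is within distance $r$ of
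$\cN$. If $\ell\le R^2$, comparing volumes gives $\#\cN\le(1+4R/r)^\ell\le e^p$.

\begin{prop}\label{prop_avg}
Suppose that $\ell\le R^2$, and let $\cU$ be the set of all $u\in SO(n)$ such that
\begin{equation}\label{avg}
e^{-\eps}\le\frac{\int h_z^p\,f_u}{\int h_z^p\,\gamma}\le e^{\eps}
\qquad\text{for all } z\in\cN.
\end{equation}
Then $\P\{U\in\cU\}\ge1-\exp(-n^{5/6})$.
\end{prop}

\textbf{Proof:} Fix $z\in\cN$, and write $F(u)=\|h_z(X_u)\|_p$ and
$G=\|h_z(\Gamma)\|_p$. The ratio in (\ref{avg}) is $(F(u)/G)^p$.

First we bound $G$ from below. On the cube with center $z$ and side
$r/\sqrt\ell\ge R^{-4}$ we have $h_z\ge r/2$ and
$\gamma\ge(2\pi)^{-\ell/2}e^{-9R^2/2}$. Since $\ell\le R^2$ and $p=R^3$,
$$
G^p\ge(r/2)^p\exp(-CR^2\log R)\ge(r/4)^p.
$$
Next, let $q=n/R^{23}\ge n^{127/150}$, so that $q\ge2p$. Lemma \ref{lem_conc},
Lemma \ref{lem_mean} and (\ref{shell}) give
$$
\|F(U)-G\|_q\le Cp\sqrt{q/n}+C\sqrt p\,R^{-10}+Cp/\sqrt n\le C'R^{-17/2}.
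$$
Divide by $G\ge R^{-3}/4$ and apply Markov's inequality to the $q$-th power. With
probability at least $1-e^{-q}$ we obtain
$$
\left|\frac{F(U)}{G}-1\right|\le CR^{-11/2},
\qquad\text{and hence}\qquad
\left|\,p\log\frac{F(U)}{G}\right|\le 2CR^{-5/2}\le\eps .
$$
The probability that this fails for some $z\in\cN$ is at most
$e^{p-q}\le e^{-q/2}\le\exp(-n^{5/6})$. \hfill$\square$

\section{Removing the average}\label{sec3}

To pass from (\ref{avg}) to a pointwise bound we need one elementary observation.

\begin{lem}\label{lem_convex}
Let $g:\R^\ell\to[0,\infty)$ be log-concave, let $x\in\R^\ell$ and let $a,b,\rho>0$.
Suppose that each open ball of radius $\rho$ inside $B(x,4\rho)$ contains a point
where $g\ge a$ and a point where $g\le b$. Then
$$
a\le g(x)\le b^2/a.
$$
\end{lem}

\textbf{Proof:} The set $K=\{g\ge a\}$ is convex. Suppose that some
$w\in B(x,2\rho)$ is not in $K$. Then there is a unit vector $v$ with
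$\langle y-w,v\rangle\le0$ for all $y\in K$. The ball $B(w+\rho v,\rho)$ lies in
$B(x,4\rho)$ and misses $K$, contrary to the hypothesis. Thus $g\ge a$ throughout
$B(x,2\rho)$, and in particular at $x$.

Now choose $y\in B(x,\rho)$ with $g(y)\le b$. It is the midpoint of $x$ and
$2y-x\in B(x,2\rho)$, so
$$
a\,g(x)\le g(2y-x)\,g(x)\le g(y)^2\le b^2 .
$$
\hfill$\square$

\section{Proof of main theorem}

\textbf{Proof of Theorem \ref{thm_main}:} For bounded $n$ the empty set $\cE$ will
do, provided that $C$ is large. So let $n$ be large and let $\ell\le R^2$. Define
$$
\cE=\{u^{-1}(\R^\ell)\,;\ u\in\cU\},
$$
where $\R^\ell\subset\R^n$ is the range of $Q$. This set is compact, because $\cU$
is. The subspace $U^{-1}(\R^\ell)$ has law $\mu_{n,\ell}$, so
Proposition \ref{prop_avg} gives $\mu_{n,\ell}(\cE)\ge1-\exp(-n^{5/6})$. If
$E=u^{-1}(\R^\ell)$, then $u$ maps $E$ isometrically onto $\R^\ell$ and carries
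$f_E$ to $f_u$. It therefore suffices to estimate $f_u(x)/\gamma(x)$ for $u\in\cU$
and $x\in\R^\ell$ with $|x|\le R$.

For $y\in B(x,8r)$ we have $|\log\gamma(y)-\log\gamma(x)|\le8rR+32r^2\le9\eps$.
Consider an open ball of radius $2r$ inside $B(x,8r)$. Its center lies in
$B(0,2R)$, so it contains $B(z,r)$ for some $z\in\cN$. By (\ref{avg}), the mean of
$f_u$ over $B(z,r)$ with the weight $h_z^p$ lies between
$$
a=e^{-10\eps}\gamma(x)\qquad\text{and}\qquad b=e^{10\eps}\gamma(x).
$$
Hence the ball contains a point where $f_u\ge a$ and a point where $f_u\le b$.
Lemma \ref{lem_convex}, with $\rho=2r$, yields
$$
e^{-10\eps}\le\frac{f_u(x)}{\gamma(x)}\le e^{30\eps}.
$$
This is the theorem, with $c_1=c_3=2\kappa$, $c_2=5/6$ and $c_4=\kappa$.
\hfill$\square$

\medskip
\textbf{Remark.} The exceptional set has measure at most
$\exp(-n^{1-23\kappa}/2)$. Taking $\kappa$ small, we recover the observation in
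\cite{EK} that any $c_2<1$ is admissible if the other exponents are lowered.

\section*{Appendix: the thin shell from Lemma \ref{lem_conc}}

The proof above is complete. Here we show that, at the price of smaller exponents,
the reference to \cite{K2} in (\ref{shell}) can be removed. Deriving a thin shell
from the log-concavity of an almost radial marginal is Klartag's strategy
\cite{K1,K2}, and the use of fact (a) below for this purpose follows \cite{Fl,GuM}.
We quote two more classical inequalities.

\begin{itemize}
\item[(a)] If $\varphi:[0,\infty)\to[0,\infty)$ is integrable and log-concave, then
$i\mapsto\frac1{i!}\int_0^\infty t^i\varphi(t)\,dt$, for $i=0,1,2,\dots$, is a
log-concave sequence (Borell \cite{Bor}).
\item[(b)] If $T$ is a polynomial of degree at most two on $\R^n$, then
$\|T(X)\|_s\le Cs^2\|T(X)\|_2$ for all $s\ge2$ (Bourgain \cite{Bou}; in this form,
Carbery and Wright \cite[Theorem 7]{CW}).
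\end{itemize}

\begin{prop}\label{prop_var}
$\EE|X|^4\le(1+Cn^{-1/12})\,n^2$.
\end{prop}

The proposition says that $\big\||X|^2/n-1\big\|_2\le Cn^{-1/24}$. By (b), for
$R=n^{1/400}$,
$$
\left\|\frac{|X|}{\sqrt n}-1\right\|_{R^3}
\le\left\|\frac{|X|^2}{n}-1\right\|_{R^3}\le CR^6n^{-1/24}\le CR^{-10}.
$$
This is the bound (\ref{shell}) for $\kappa=1/400$.

\medskip
\textbf{Proof of Proposition \ref{prop_var}:} In this proof
$\ell=\lfloor n^{1/12}\rfloor$, $p=\ell^2$ and $h(y)=\max\{1-|y|,0\}$. Fix a unit
vector $v\in\R^\ell$, and for $t\ge0$ put
$$
m(t)=\|h(tv-Y)\|_p,\qquad m_u(t)=\|h(tv-X_u)\|_p .
$$
Lemma \ref{lem_conc} with $q=p$ gives $\EE|m_U(t)-m(t)|^p\le(C\ell^{-3})^p$ for
each $t$. Integrating in $t$, we find $u\in SO(n)$ with
\begin{equation}\label{goodu}
\int_0^\ell|m_u(t)-m(t)|^p\,dt\le\ell\,(C\ell^{-3})^p .
\end{equation}
For $j=0,2,4$ let
$$
A_j=\int_0^\ell t^{\ell-1+j}\,m(t)^p\,dt,\qquad
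B_j=\int_0^\ell t^{\ell-1+j}\,m_u(t)^p\,dt .
$$
The function $m_u(t)^p=(h^p*f_u)(tv)$ is log-concave, and so is its restriction to
$[0,\ell]$. By (a),
\begin{equation}\label{logc}
B_0B_4\le\frac{(\ell+2)(\ell+3)}{\ell(\ell+1)}\,B_2^2 .
\end{equation}

To estimate $A_j$, let $W$ be independent of $Y$, with density proportional to
$h^p$, and put $V=Y+W$. As $Y$ is rotation-invariant, the density of $V$ is
$m(|y|)^p/\int h^p$. In polar coordinates,
$$
A_j=\beta\,\EE|V|^j1_{\{|V|\le\ell\}},\qquad\text{where}\qquad
\beta=\int_0^1t^{\ell-1}(1-t)^p\,dt\ge\frac{2^{-p-\ell}}{\ell}\ge8^{-p}.
$$
Since $|W|\le1$ and $\EE W=0$, we have $\EE|V|^2\le\ell+1$, and
$\EE|V|^6\le C\ell^3$ by (\ref{borell}). Write $\sigma=\EE|X|^4/n^2\ge1$. With
$\theta$ as in Lemma \ref{lem_mean}, Jensen's inequality gives
$\EE|V|^4\ge\EE|Y|^4=\EE|X|^4\,\EE|Q\theta|^4\ge\sigma\ell^2$. Also
$\P\{|V|>\ell\}\le\EE|V|^2/\ell^2$ and
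$\EE|V|^41_{\{|V|>\ell\}}\le\EE|V|^6/\ell^2$. Therefore
\begin{equation}\label{moments}
A_0\ge\beta\,(1-2/\ell),\qquad A_2\le\beta\,(\ell+1),\qquad
A_4\ge\beta\,(\sigma\ell^2-C\ell).
\end{equation}
In particular $A_j\ge A_4/\ell^{4-j}\ge\beta/2$, and so $A_j^{1/p}\ge1/16$.

By Minkowski's inequality with the weight $t^{\ell-1+j}\le\ell^{\ell+3}$, and by
(\ref{goodu}),
$$
\big|B_j^{1/p}-A_j^{1/p}\big|\le\ell^{(\ell+4)/p}\,C\ell^{-3}\le C'\ell^{-3}.
$$
Dividing by $A_j^{1/p}$ and raising to the power $p=\ell^2$, we get
$|B_j/A_j-1|\le C/\ell$. So (\ref{logc}) implies $A_0A_4\le(1+C/\ell)A_2^2$.
Substituting (\ref{moments}) gives $\sigma\le1+C'/\ell$. \hfill$\square$

\end{document}
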